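\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{mathrsfs}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\OK}{\mathcal O_K}
\newcommand{\Ov}{\mathcal O_v}
\newcommand{\Ga}{\mathbb G_a}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Exp}{\operatorname{Exp}}
\newcommand{\card}{\operatorname{card}}
\newcommand{\G}{\mathscr G}
\newcommand{\W}{\mathscr W}
\newcommand{\HH}{\mathscr H}
\newcommand{\p}{\partial}

\begin{document}

\title[$p$-adic linear forms without extrapolation]{Commutative algebraic groups and $p$-adic linear forms without extrapolation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Fuchs and Pham gave an effective lower bound for a $p$-adic linear form in the logarithm of an algebraic point on a commutative algebraic group, assuming that the group is disjoint from $\Ga$ and that a semistability condition holds. We give a short proof of their theorem. One application of the box principle to Taylor coefficients at the origin replaces Siegel's lemma, the $p$-adic Schwarz lemma and the extrapolation. The resulting bound is slightly sharper.
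\end{abstract}

\maketitle

\section{Introduction}

Effective lower bounds for linear forms in any number of logarithms go back to Baker \cite{Ba}. For an arbitrary commutative algebraic group over a number field, the qualitative problem was settled by the analytic subgroup theorem of W\"ustholz \cite{Wu}. Quantitative results at a complex place were then obtained by Philippon and Waldschmidt \cite{PW}, Hirata-Kohno \cite{HK} and Gaudron \cite{Ga1}.

At a finite place the best understood case is that of a torus, for which we refer to Yu \cite{Yu} and Gaudron \cite{Ga3}. Bertrand and Flicker \cite{BF} considered certain abelian varieties, and R\'emond and Urfels \cite{RU} products of two elliptic curves. For general groups, Gaudron \cite{Ga2} and Balla\"y \cite{Bal} treated the rational case, where the linear forms define the Lie algebra of an algebraic subgroup. Fuchs and Pham \cite{FP} treated the opposite case, where the kernel of the form is semistable. Their bound is linear in the logarithmic height of the form and explicit in the prime $p$.

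The purpose of this paper is to give a simpler proof of the theorem of Fuchs and Pham. Their argument follows Baker's method. Siegel's lemma provides an auxiliary function that vanishes at a few multiples of the given point $\gamma$. These zeros are moved to approximate zeros on a line, and a $p$-adic Schwarz lemma with approximate multiple zeros extrapolates to further multiples of $\gamma$. We observe that all of this can be omitted. Take the logarithm $u$ of $\gamma$ as a coordinate direction. Then the derivatives of order less than $T$ of the auxiliary function, at \emph{all} multiples of $u$, are determined modulo $p^M$ by $O(MT^{n-1})$ derivatives at the origin, where $n$ is the dimension of the group. The box principle makes these divisible by $p^M$, and no estimate for their heights is needed. A multiplicity estimate then supplies one non-zero value, and taking its norm finishes the proof.

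Several of the ideas are borrowed. Auxiliary functions made small by applying the box principle to their Taylor coefficients are due to Waldschmidt \cite{Wa1}, and versions of Baker's method without extrapolation, based on interpolation determinants, are in \cite[Chapter 10]{Wa2}. Differentiating further in the direction of $u$ than in the others is a device from the periodic case of \cite{PW}. The extra factor $\Ga$, which gives the linear dependence on the height of the form, is due to Hirata-Kohno \cite{HK} and is also used in \cite{FP}. Our contribution is to combine these ideas in a single count of congruences. Apart from basic facts on algebraic groups we quote two results, both of which are also quoted in \cite{FP}: the quadratic growth of heights and Philippon's multiplicity estimate.

Section 2 contains the statement. Section 3 contains the counting lemma and the facts on algebraic groups that we need. The theorem is proved in Section 4.

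\section{The result}

We keep the setting of \cite{FP}. Let $K\subset\overline{\mathbb Q}$ be a number field of degree $d$ with ring of integers $\OK$. Let $p$ be a prime, and fix an embedding $\overline{\mathbb Q}\hookrightarrow\mathbb C_p$. We write $v$ for the valuation with $v(p)=1$, so that $|x|_p=p^{-v(x)}$, and $K_v$ for the completion of $K$, with valuation ring $\Ov$. The valuation of a vector is the least valuation of its coordinates.

Let $G\subset\mathbb P^N$ be a commutative algebraic group of dimension $n\geq1$ over $K$. We take $G$ connected, as only its identity component plays a role. A basis $L=(L(1),\ldots,L(n))$ identifies $\Lie G$ with $K^n$. The exponential map
\[
\Exp=(1:f_1:\ldots:f_N):\Lambda_v\longrightarrow G(K_v)
\]
is defined on a disk $\Lambda_v\subset K_v^n$ about $0$ on which the $f_i$ are analytic, that is, given by their Taylor series at $0$. This notation and the denominator $\delta_L$ of $L$ are explained in Section \ref{exp}. Let
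\[
l(z)=\beta_1z_1+\cdots+\beta_nz_n,\qquad \beta_1,\ldots,\beta_n\in\OK,
\]
be a non-zero linear form with kernel $W\subset K^n$. Let $H(\cdot)$ be the absolute Weil height and $h(\cdot)$ its logarithm. Given $\gamma\in G(K)$, choose
\[
B\geq\max\{3,H(\beta_1),\ldots,H(\beta_n)\},\qquad H\geq\max\{3,H(\gamma)\},
\]
and put $b=\log B$, $h=\log H$ and $r_p=p^{-1/(p-1)}$. Disjointness and semistability are recalled in Sections \ref{sav} and \ref{sst}.

\begin{theorem}\label{main}
Suppose that $G$ and $\Ga$ are disjoint over $K$ and that $(G,W)$ is semistable over $\overline{\mathbb Q}$. There is an effectively computable $c>0$, depending only on $K$, the embedded group $G$ and $L$, such that every non-zero $u\in\Lambda_v$ with $\gamma=\Exp(u)\in G(K)$ satisfies $l(u)\neq0$ and
\begin{equation}\label{bound}
\log|l(u)|_p>-c\,(b+\log h)\,h^n(\log b+\log h)^{n+1}\log p.
\end{equation}
In particular, there are a number $\omega_L>0$ and effectively computable $c_0,c_1>0$, all independent of $b$, $h$ and $p$, such that the following hold whenever $u\in\Lambda_v$, $\gamma=\Exp(u)\in G(K)$ and $l(u)\neq0$.
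\begin{enumerate}
\item[1.] If $|u_j|_p<r_p|\delta_L|_p$ for all $j$, then
\[
\log|l(u)|_p>-c_0\,\omega_L^{n+3}\,bh^n(\log b+\log h)^{n+3}\log p.
\]
\item[2.] In general, with $n(u)=\max\{0,\lfloor\frac1{p-1}-v(u)\rfloor+1\}$,
\[
\log|l(u)|_p>-c_1\,\omega_L^{n+3}\,bh^n(\log b+\log h+2n(u)\log p)^{n+3}\log p.
\]
\end{enumerate}
\end{theorem}

Statements 1 and 2 form Theorem 2.1 of \cite{FP}. They follow from \eqref{bound} with $\omega_L=1$, because $n(u)\geq0$, $b>1$ and $\log b+\log h\geq2\log\log3>0$. Remark \ref{basis} shows how to choose $\omega_L$ so that $c_0$ and $c_1$ do not depend on $L$.

In the arXiv version of \cite{FP}, statement 2 is deduced from statement 1 by passing to $p^{n(u)}u$. This multiplies the height bound by $p^{2n(u)}$, which affects the factor $h^n$ as well as the logarithm. We avoid that loss by means of Lemma \ref{disk}, which is not needed for statement 1.

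From now on the hypotheses of the theorem are in force. Constants, including those implied by $\ll$, are effectively computable and depend only on $K$, the embedded group $G$ and $L$.

\section{Background and preliminaries}

\subsection{Some $p$-adic analysis}

For $t\in\mathbb N^n$ put $|t|=t_1+\cdots+t_n$ and $\p^t=\p_1^{t_1}\cdots\p_n^{t_n}$, where $\p_j=\p/\p z_j$. We call $\Phi\in K_v[[z_1,\ldots,z_n]]$ a \emph{Hurwitz series} if $\p^t\Phi(0)\in\Ov$ for all $t$. Since $v(k!)\leq k/(p-1)$, such a series converges to an element of $\Ov$ wherever $v(z)>1/(p-1)$. The following lemma is all the $p$-adic analysis that the transcendence argument requires.

\begin{lemma}\label{box}
Let $\Phi_1,\ldots,\Phi_J$ be Hurwitz series, let $M\geq T\geq1$ be integers, and let $u\in K_v^n$ satisfy
\begin{equation}\label{small}
v(u)\geq\frac1{p-1}+\frac1{2d}.
\end{equation}
There are $a_1,\ldots,a_J\in\mathbb Z$, not all zero, with
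\[
\log\max_i|a_i|\leq\frac{3d^2M^2T^{n-1}}{J}\log p,
\]
such that $\Phi=\sum a_i\Phi_i$ satisfies $v(\p^t\Phi(su))\geq M$ for all $s\in\mathbb Z$ and $|t|<T$.
\end{lemma}

\begin{proof}
A change of variables in $\mathrm{GL}_n(\Ov)$ preserves the hypotheses and the conclusion, so we may assume that $u=(u_1,0,\ldots,0)$. Then
\[
\p^t\Phi(su)=\sum_{k\geq0}\frac{(su_1)^k}{k!}\,\p_1^k\p^t\Phi(0).
\]
By \eqref{small} the factor $(su_1)^k/k!$ has valuation at least $k/(2d)$, so the terms with $k\geq2dM$ vanish modulo $p^M$. As $2dM+T\leq3dM$, it suffices to arrange that
\[
\p^\tau\Phi(0)\equiv0\pmod{p^M}\qquad\text{for }\tau_1<3dM\text{ and }\tau_2,\ldots,\tau_n<T.
\]
These are $R=3dMT^{n-1}$ additive conditions on $(a_i)$, each with values in the group $\Ov/p^M\Ov$ of order at most $p^{dM}$. There are more than $p^{dMR}$ integer vectors with $0\leq a_i\leq p^{dMR/J}$. Two of them give the same $R$ residues, and we take their difference.
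\end{proof}

\subsection{Semi-abelian varieties}\label{sav}

The groups $\Ga$ and $G$ are \emph{disjoint over $K$} if every connected $K$-subgroup of
\[
\G=\Ga\times G
\]
is the product of a subgroup of $\Ga$ and a subgroup of $G$. In that case $G$ contains no copy of $\Ga$ over $K$, since the graph of the inclusion would not be such a product. By Chevalley's structure theorem, $G$ is therefore semi-abelian: over $\overline{\mathbb Q}$ it is an extension of an abelian variety $A$ by $\mathbb G_m^k$ for some $k\geq0$.

\subsection{Semistability}\label{sst}

Semistability of $(G,W)$ means that the image of $W$ in the Lie algebra of any quotient $G'$ of $G$ has dimension at least $\frac{n-1}n\dim G'$. We use it only through the next lemma. Fix an embedding $K\subset\mathbb C$, and consider the hyperplane
\[
\W=\{(y,z): y=l(z)\}\subset\Lie\G.
\]

\begin{lemma}\label{nosub}
No non-zero connected algebraic subgroup of $\G_{\mathbb C}$ has its Lie algebra contained in $\W_{\mathbb C}$.
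\end{lemma}

\begin{proof}
The connected subgroups with Lie algebra in $\W_{\mathbb C}$ are closed under sums, so there is a largest one. It is stable under $\mathrm{Aut}(\mathbb C/K)$, hence defined over $K$, hence a product. Since $(1,0)\notin\W$, it has the form $0\times G_1$ with $\Lie G_1\subset W$. The image of $W$ in the Lie algebra of $G'=G/G_1$ is then a hyperplane. Semistability gives $\dim G'-1\geq\frac{n-1}n\dim G'$, so $\dim G'=n$ and $G_1=0$.
\end{proof}

\subsection{Heights}

We quote the standard estimate
\begin{equation}\label{height}
h(sg)\ll s^2(1+h(g))\qquad(g\in G(K),\ s=1,2,\ldots);
\end{equation}
see \cite[Proposition 5]{Se}, and \cite[\S1.2]{Ga2} for this uniform statement. For a semi-abelian variety it reflects the decomposition of the canonical height into a linear and a quadratic part \cite[\S3]{Ku}.

A point $g\in G(K)$ with $X_0(g)\neq0$ has projective coordinates in $\OK$ whose conjugates are all at most $H(g)^d$ in absolute value. Indeed, normalize $X_0(g)=1$ and multiply all coordinates by the norm of their common denominator ideal.

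\subsection{Analytic representation of exponential maps}\label{exp}

As in \cite{FP}, the embedding of $G$ is of the kind constructed by Serre \cite{Se}, with origin $(1:0:\ldots:0)$. The functions $\xi_i=X_i/X_0$ generate a $K$-algebra that is stable under the invariant derivations $L(j)$. The \emph{denominator} $\delta_L$ is a positive integer such that each $\delta_LL(j)$ preserves $\OK[\xi_1,\ldots,\xi_N]$; nothing else about it will be used. The series $f_i=\xi_i\circ\Exp\in K[[z_1,\ldots,z_n]]$ are determined by
\begin{equation}\label{ode}
f_i(0)=0,\qquad \p_jf_i=(L(j)\xi_i)(f_1,\ldots,f_N).
\end{equation}
By Cauchy's existence theorem there is a constant $0<\rho\leq1$ such that, for every $\sigma:K\to\mathbb C$, the series $f_i^\sigma$ converge and are bounded by $1$ on the closed polydisk of radius $\rho$ in $\mathbb C^n$.

The map $\Exp$ is a homomorphism on $\Lambda_v$ and is injective near $0$. Hence $\Exp(u)$ has infinite order if $u\neq0$: from $\Exp(su)=0$ with $s\geq1$ we would get $\Exp(p^isu)=0$ for all $i$, and so $u=0$.

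The next lemma bounds the disk $\Lambda_v$ uniformly in $p$. Its proof adapts the logarithmic derivative argument of non-archimedean value distribution theory; compare Cherry and Ru \cite{CR}.

\begin{lemma}\label{disk}
There is a constant positive integer $m$ such that $v(mu)>0$ for all $u\in\Lambda_v$.
\end{lemma}

\begin{proof}
Over $\overline{\mathbb Q}$ the $\mathbb G_m^k$-torsor $G\to A$ is Zariski locally trivial. Embed $A$ in a projective space, with coordinates $Z_\alpha$, so that the torsor is trivial over each $A_\alpha=\{Z_\alpha\neq0\}$. (In any embedding, choose forms of equal degree without common zero on $A$ such that the torsor is trivial where one of them is non-zero. Their products with the old coordinates serve as new coordinates.) Let $\theta_1,\ldots,\theta_n$ be the invariant differential forms dual to $L$. They are regular and invariant under the torus. So on $A_\alpha\times\mathbb G_m^k$, with coordinates $y_i=Z_i/Z_\alpha$ and $w_1,\ldots,w_k$, we can write
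\begin{equation}\label{forms}
\theta_j=\sum_iP_{ji}(y)\,dy_i+\sum_iQ_{ji}(y)\,\frac{dw_i}{w_i}
\end{equation}
with polynomials $P_{ji},Q_{ji}$ over $\overline{\mathbb Q}$. Let $m$ be a common denominator of their coefficients, for all $\alpha$.

Consider the ring of series $\varphi=\sum a_iz^i$ in one variable over $\mathbb C_p$ with $a_i\to0$. Put
\[
\nu(\varphi)=\min_i\,(v(a_i),-i)\in\mathbb R\times\mathbb Z,
\]
with the lexicographic order. By Gauss's lemma $\nu$ is a valuation, and it extends to the fraction field $\mathcal F$. Termwise differentiation gives $\nu(\varphi')>\nu(\varphi)$ for a non-zero series $\varphi$. Hence $\nu(\varphi'/\varphi)>0$ for every $\varphi\in\mathcal F^\times$.

For $u\in\Lambda_v$ the series $f_i(zu)$ belong to this ring. They define a point of $G(\mathcal F)$, along which $\theta_j$ pulls back to $u_j\,dz$ by \eqref{ode}. Choose $\alpha$ so that $\nu(Z_\alpha)$ is minimal at the image of this point in $A$. Then $\nu(y_i)\geq0$, and so $\nu(y_i')>0$. Also $\nu(w_i'/w_i)>0$. Pulling back \eqref{forms} gives $\nu(mu_j)>0$, which means $v(mu_j)>0$.
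\end{proof}

\section{Proofs}

\subsection{Reduction to a small disk}\label{red}

Let $u$ be as in \eqref{bound} and let $m$ be as in Lemma \ref{disk}. (Under the hypothesis of statement 1 one can simply take $m=1$.) The ramification index of $K_v$ is at most $d$, so $v(mu)\geq1/d$. It follows that $u'=(2d)!\,mu$ satisfies \eqref{small}. Indeed, if $p>2d$ then $\frac1{p-1}\leq\frac1{2d}$, and if $p\leq2d$ then $v((2d)!)\geq1$.

Replace $u$ by $u'$ and $L$ by $\delta_LL$, keeping the coefficients of $l$. This does not change $W$ or increase $|l(u)|_p$. It replaces $\gamma$ by $(2d)!\,m\delta_L\gamma$, which has height $\ll h$ by \eqref{height}. In proving \eqref{bound} we may therefore assume that
\[
\delta_L=1,\qquad u\text{ satisfies \eqref{small}},\qquad b\text{ and }h\text{ are integers}\geq2.
\]
In particular the $f_i$ are Hurwitz series by \eqref{ode}, and so $\xi_i(s\gamma)=f_i(su)\in\Ov$ for all $s\in\mathbb Z$.

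\subsection{Basis of the hyperplane}

Let $Y$ be the coordinate on $\Ga$. The invariant derivations
\[
\Delta_j=\beta_j\frac{\p}{\p Y}+L(j)\qquad(1\leq j\leq n)
\]
form a basis of $\W$, and they preserve the ring $\mathcal R=\OK[Y,\xi_1,\ldots,\xi_N]$. A function has \emph{order at least $T$ along $\W$} at a point if its derivatives $\Delta^t=\Delta_1^{t_1}\cdots\Delta_n^{t_n}$ with $|t|<T$ all vanish there. For $F\in\mathcal R$ put
\[
F^*(z)=F(l(z),f_1(z),\ldots,f_N(z)).
\]
By \eqref{ode} we have $\p^tF^*=(\Delta^tF)^*$. Thus $\p^tF^*(0)=\Delta^tF(0)$ lies in $\OK$, and $F^*$ is a Hurwitz series.

Number the coordinates so that $\xi_1,\ldots,\xi_n$ are algebraically independent. Let $D_0,D,S,T,M$ be positive integers with $M\geq T$, to be chosen in Section \ref{choice}. Let $\mathcal P$ be the set of polynomials $F\in\mathbb Z[Y,\xi_1,\ldots,\xi_n]$ of degree at most $D_0$ in $Y$ and of total degree at most $D$ in the $\xi_i$. We write $\|F\|$ for the largest absolute value of a coefficient of $F$.

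\subsection{The auxiliary function}

\begin{proposition}\label{aux}
If $v(l(u))\geq M$, there is a non-zero $F\in\mathcal P$ such that
\[
\log\|F\|\ll\frac{M^2T^{n-1}}{D_0D^n}\log p
\]
and $v(\Delta^tF(0,s\gamma))\geq M$ for all $s\in\mathbb Z$ and $|t|<T$.
\end{proposition}

\begin{proof}
The set $\mathcal P$ contains $J\geq D_0D^n/n!$ monomials. Apply Lemma \ref{box} to their images under $F\mapsto F^*$. We obtain $F\neq0$ of the required size with
\[
\Delta^tF(sl(u),s\gamma)=\p^tF^*(su)\equiv0\pmod{p^M}.
\]
Now $\Delta^tF\in\mathcal R$, the $\xi_i(s\gamma)$ lie in $\Ov$, and $sl(u)\equiv0\pmod{p^M}$. So the congruence persists when $sl(u)$ is replaced by $0$.
\end{proof}

\subsection{A lower bound}

The next result is Liouville's inequality. We apply it, in the classical way, to a first non-vanishing derivative after translation to the origin.

\begin{proposition}\label{lower}
Let $g\in G(K)$ with $X_0(g)\neq0$, and suppose that $F\in\mathcal P$ has order less than $T$ along $\W$ at $(0,g)$. Then for some $t$ with $|t|<T$,
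\[
v(\Delta^tF(0,g))\log p\leq c_2\bigl(\log\|F\|+T\log T+D_0b+D(1+h(g))\bigr),
\]
where $c_2$ is a constant.
\end{proposition}

\begin{proof}
Addition on $G$ is a morphism over $K$. Hence there is a fixed finite set of tuples $E=(E_0,\ldots,E_N)$ of bihomogeneous polynomials over $\OK$ such that, near any point of $G\times G$, one of them gives projective coordinates of the sum. Take a tuple that is valid near $(g,0)$. Take coordinates $x\in\OK^{N+1}$ of $g$ with all conjugates bounded by $H(g)^d$, and put
\[
e_i=E_i(x;1,\xi_1,\ldots,\xi_N),\qquad Q=e_0^D\,F(Y,e_1/e_0,\ldots,e_n/e_0).
\]
Then $Q\in\mathcal R$, and $e_0(0)$ is a non-zero element of $\OK$. Near the origin of $\G$ we have $Q(y,g')=e_0(g')^DF(y,g+g')$.

Choose $t$ with $\Delta^tF(0,g)\neq0$ and $|t|$ minimal. By Leibniz's rule and the invariance of the $\Delta_j$,
\[
\alpha:=\p^tQ^*(0)=\Delta^tQ(0)=e_0(0)^D\,\Delta^tF(0,g).
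\]
Thus $\alpha$ is a non-zero element of $\OK$, and $v(\alpha)\geq v(\Delta^tF(0,g))$.

Let $\sigma:K\to\mathbb C$ be an embedding. On the polydisk of radius $\rho$ we have $|l^\sigma|\leq nB^d$ and $|(e_i^*)^\sigma|\leq(c_3H(g))^{c_3}$ for a constant $c_3\geq1$. Since $F$ has at most $(D_0+1)(n+1)^D$ terms, Cauchy's inequality gives
\[
|\sigma(\alpha)|\leq|t|!\,\rho^{-|t|}\,(D_0+1)(n+1)^D\,\|F\|\,(nB^d)^{D_0}(c_3H(g))^{c_3D}.
\]
The norm of $\alpha$ is a non-zero rational integer divisible by $\alpha$ in $\OK$. Therefore
\[
v(\alpha)\log p\leq\log|N_{K/\mathbb Q}(\alpha)|=\sum_\sigma\log|\sigma(\alpha)|,
\]
and the proposition follows.
\end{proof}

\subsection{Multiplicity estimates}

Embed $\G$ in $\mathbb P^1\times\mathbb P^N$. For a connected algebraic subgroup $\HH$, let $\mathcal H(\HH;D_0,D)$ be $(\dim\HH)!$ times the leading homogeneous part of the Hilbert polynomial of its closure. This is a non-zero linear combination, with non-negative integer coefficients, of the monomials $D_0^iD^j$ with $i\leq1$, $j\leq n$ and $i+j=\dim\HH$. For the group $\G$, Philippon's multiplicity estimate reads as follows.

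\begin{theorem}[{\cite[Th\'eor\`eme 2.1]{Ph}}]\label{phil}
Let $\Sigma\subset\G(\mathbb C)$ be a finite set containing $0$, and let $T'\geq0$ be an integer. Suppose that a form of bidegree $(D_0,D)$, not identically zero on $\G$, has order at least $(n+1)T'+1$ along $\W$ at every sum of $n+1$ elements of $\Sigma$. Then there is a connected algebraic subgroup $\HH\neq\G_{\mathbb C}$ with
\[
\binom{T'+r}{r}\card\bigl((\Sigma+\HH)/\HH\bigr)\,\mathcal H(\HH;D_0,D)\ll D_0D^n,
\]
where $r$ is the codimension of $\W_{\mathbb C}\cap\Lie\HH$ in $\W_{\mathbb C}$.
\end{theorem}

\begin{proposition}\label{zero}
There is a constant $c_4$ with the following property. If
\[
T\geq c_4\max\{D_0,D\}\qquad\text{and}\qquad ST^n\geq c_4D_0D^n,
\]
then every non-zero $F\in\mathcal P$ has order less than $T$ along $\W$ at one of the points $(0,s\gamma)$, $0\leq s<S$.
\end{proposition}

\begin{proof}
Suppose that $F$ has order at least $T$ at all these points. Apply Theorem \ref{phil} to the bihomogenization of $F$, with
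\[
T'=\Bigl\lfloor\frac{T-1}{n+1}\Bigr\rfloor,\qquad\Sigma=\Bigl\{(0,s\gamma):0\leq s\leq\frac{S-1}{n+1}\Bigr\}.
\]
We have $T'+1\geq T/(n+1)$, and $\card\Sigma\geq S/(n+1)$ because $\gamma$ has infinite order. If $\HH=0$, then $r=n$ and $ST^n\ll D_0D^n$. If $\HH\neq0$, then $\Lie\HH$ is transverse to the hyperplane $\W_{\mathbb C}$ by Lemma \ref{nosub}. In that case $r=n+1-\dim\HH\geq1$ and
\[
T^r\ll\frac{D_0D^n}{\mathcal H(\HH;D_0,D)}\leq\max\{D_0,D\}^r.
\]
Both conclusions are false when $c_4$ is large enough.
\end{proof}

\subsection{Choice of parameters and proof of Theorem \ref{main}}\label{choice}

Let $C\geq c_4$ be a large integer; the implied constants below do not depend on it. Put
\[
\lambda=C^2\lceil\log b+\log h\rceil,\qquad M=C^{5n+2}(b+\lambda)h^n\lambda^{n+1},
\]
and
\[
S=C^2\lambda,\qquad T=\frac M\lambda,\qquad D_0=\frac M{C(b+\lambda)},\qquad D=\frac M{CS^2h}.
\]
These are positive integers. Since $D_0=C^{5n+1}h^n\lambda^{n+1}$ and $D=T/(C^5\lambda h)$, we have $D_0D^n=C\lambda T^n$. Hence
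\begin{equation}\label{par1}
D_0D^n=CMT^{n-1},\qquad ST^n=CD_0D^n,\qquad T\geq C\max\{D_0,D\}.
\end{equation}
Moreover $\log T\ll\log C+\log b+\log h\ll\lambda/C$, so that
\begin{equation}\label{par2}
T\log T+D_0b+DS^2h\ll M/C.
\end{equation}

Suppose that $v(l(u))\geq M$; this includes the case $l(u)=0$. Let $F$ be given by Proposition \ref{aux}. By \eqref{par1} we have $\log\|F\|\ll(M/C)\log p$. By \eqref{par1} again and Proposition \ref{zero}, $F$ has order less than $T$ along $\W$ at some point $(0,s\gamma)$ with $0\leq s<S$. We have $1+h(s\gamma)\ll S^2h$ by \eqref{height}. Proposition \ref{lower} and \eqref{par2} now give $t$ with $|t|<T$ and
\[
M\leq v(\Delta^tF(0,s\gamma))\ll M/C.
\]
This is absurd once $C$ is a sufficiently large constant. Therefore $v(l(u))<M$. With $C$ so fixed, $M$ is at most a constant multiple of
\[
(b+\log h)\,h^n(\log b+\log h)^{n+1},
\]
which proves \eqref{bound} and the theorem.\qed

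\begin{remark}\label{basis}
The dependence on the basis can be made explicit. Fix a basis $L_0$ once and for all, let constants depend on $L_0$ instead of $L$, and put
\[
\omega_L=1+\max_{i,j}h\bigl((L(j)\xi_i)(0)\bigr).
\]
The differentials of the $\xi_i$ span the cotangent space at the origin, so the matrix expressing $L$ in terms of $L_0$ has logarithmic height $\ll\omega_L$. Rewriting $l$ in the basis $L_0$ and clearing denominators replaces $b$ by a number $\ll\omega_Lb$, and does not increase $|l(u)|_p$. The proof used the condition $u\in\Lambda_v$ only through the convergence of the one-variable series $f_i(zu)$ for $|z|_p\leq1$, and these series do not depend on the basis. Hence \eqref{bound} holds with $c\ll\omega_L^{n+2}$. With this $\omega_L$, statements 1 and 2 hold with $c_0$ and $c_1$ independent of $L$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Ba} A. Baker, \emph{Linear forms in the logarithms of algebraic numbers}, Mathematika 13 (1966), 204--216.

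\bibitem{Bal} F. Balla\"y, \emph{Mesures d'ind\'ependance lin\'eaire de logarithmes dans un groupe alg\'ebrique commutatif dans le cas rationnel}, Dissertationes Math. 543 (2019).

\bibitem{BF} D. Bertrand and Y. Flicker, \emph{Linear forms on abelian varieties over local fields}, Acta Arith. 38 (1980), 47--61.

\bibitem{CR} W. Cherry and M. Ru, \emph{Rigid analytic Picard theorems}, Amer. J. Math. 126 (2004), 873--889.

\bibitem{FP} C. Fuchs and D. H. Pham, \emph{Commutative algebraic groups and $p$-adic linear forms}, Acta Arith. 169 (2015), 115--147; arXiv:1404.4209.

\bibitem{Ga1} \'E. Gaudron, \emph{Mesures d'ind\'ependance lin\'eaire de logarithmes dans un groupe alg\'ebrique commutatif}, Invent. Math. 162 (2005), 137--188.

\bibitem{Ga2} \'E. Gaudron, \emph{\'Etude du cas rationnel de la th\'eorie des formes lin\'eaires de logarithmes}, J. Number Theory 127 (2007), 220--261; arXiv:math/0410082.

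\bibitem{Ga3} \'E. Gaudron, \emph{Minorations simultan\'ees de formes lin\'eaires de logarithmes de nombres alg\'ebriques}, Bull. Soc. Math. France 142 (2014), 1--62; arXiv:1004.3652.

\bibitem{HK} N. Hirata-Kohno, \emph{Formes lin\'eaires de logarithmes de points alg\'ebriques sur les groupes alg\'ebriques}, Invent. Math. 104 (1991), 401--433.

\bibitem{Ku} L. K\"uhne, \emph{The bounded height conjecture for semiabelian varieties}, Compos. Math. 156 (2020), 1405--1456; arXiv:1703.03891.

\bibitem{Ph} P. Philippon, \emph{Lemmes de z\'eros dans les groupes alg\'ebriques commutatifs}, Bull. Soc. Math. France 114 (1986), 355--383; errata and addenda, ibid. 115 (1987), 397--398.

\bibitem{PW} P. Philippon and M. Waldschmidt, \emph{Formes lin\'eaires de logarithmes sur les groupes alg\'ebriques commutatifs}, Illinois J. Math. 32 (1988), 281--314.

\bibitem{RU} G. R\'emond and F. Urfels, \emph{Approximation diophantienne de logarithmes elliptiques $p$-adiques}, J. Number Theory 57 (1996), 133--169.

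\bibitem{Se} J.-P. Serre, \emph{Quelques propri\'et\'es des groupes alg\'ebriques commutatifs}, Appendix II to M. Waldschmidt, \emph{Nombres transcendants et groupes alg\'ebriques}, Ast\'erisque 69--70 (1979), 191--202.

\bibitem{Wa1} M. Waldschmidt, \emph{Transcendance et exponentielles en plusieurs variables}, Invent. Math. 63 (1981), 97--127.

\bibitem{Wa2} M. Waldschmidt, \emph{Diophantine Approximation on Linear Algebraic Groups}, Grundlehren Math. Wiss. 326, Springer, 2000.

\bibitem{Wu} G. W\"ustholz, \emph{Algebraische Punkte auf analytischen Untergruppen algebraischer Gruppen}, Ann. of Math. 129 (1989), 501--517.

\bibitem{Yu} K. Yu, \emph{$p$-adic logarithmic forms and group varieties I}, J. Reine Angew. Math. 502 (1998), 29--92.

\end{thebibliography}

\end{document}
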